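\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}

\title{Untying Montesinos Knots and Composite Knots with One Delta Move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura conjectured that a Montesinos knot has $\Delta$--unknotting number one only if it is untied by a particular kind of $\Delta$--move inside one of its rational tangles. We disprove this with a three-parameter family of knots, infinitely many of which cannot be untied by any rational tangle replacement. We also restrict where a $\Delta$--move untying a composite knot could occur: every decomposing sphere must meet all three of its crossing arcs. This is a partial answer to a question of Baader and Lewark. The obstructions in both cases come from the branched double cover.
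\end{abstract}

\maketitle

\section{Introduction}

A {\em $\Delta$--move} looks like a third Reidemeister move, except that each of the three strands passes over one of the others and under the remaining one. Matveev \cite{matveev} and Murakami--Nakanishi \cite{MN} showed that such moves untie every knot $K$. The least number required is denoted $u^\Delta(K)$; see \cite{NNU} for tables. For which knots does one move suffice, and where can that move be made?

For crossing changes two guiding results are available. Scharlemann proved that a knot with unknotting number one is prime \cite{scharlemann}. Torisu determined the Montesinos knots untied by a crossing change in a standard diagram, where the change takes place within one rational tangle \cite{torisu}. Analogues of both have recently been proposed for $\Delta$--moves. In this article we refute the proposed analogue of the second and prove part of the analogue of the first.

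\subsection{Montesinos knots}

Write $M(\beta_1/\alpha_1,\dots,\beta_k/\alpha_k)$ for the Montesinos link built from the indicated rational tangles. Nakamura defines, by explicit continued fractions, a class of rational tangles said to be of {\em Type I}. The only property of these that we need is that each is converted into the $0$--tangle by one $\Delta$--move \cite[Section~3]{nakamura}.

\begin{conj}[Nakamura \cite{nakamura}]\label{conj:nakamura}
A Montesinos knot $K$ of length at least three has $u^\Delta(K)=1$ if and only if $K$ or its mirror is $M(\beta_1/\alpha_1,\beta_2/\alpha_2,\beta_3/\alpha_3)$ with $|\alpha_1\beta_2+\alpha_2\beta_1|=1$ and $\beta_3/\alpha_3$ of Type I.
\end{conj}

Nakamura proves the ``if'' direction. He also finds $\Delta$--moves of a different appearance that untie $10_{141}=M(-1/3,2/3,1/4)$ and $12n_{571}=M(-1/3,2/3,1/6)$, and he remarks that the former may be a counterexample. We confirm this and place both knots in the following family.

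\begin{thm}\label{thm:main}
Let $a,c,e$ be odd integers with $|a|,|c|\geq 3$. Put
\[ n=\frac{1-a}{2}, \qquad s=\frac{1-ce}{2}, \qquad K(a,c,e)=M\Big(\frac{n}{a},\ \frac{2}{c},\ \frac{e-ns}{as+2e}\Big). \]
\begin{enumerate}
\item $K(a,c,e)$ is a knot that is untied by one $\Delta$--move.
\item If $\gcd(a,c,e)>1$, then $K(a,c,e)$ is a Montesinos knot of length three with $\Delta$--unknotting number one, and no rational tangle replacement, at any site, unties it.
\item For fixed $a$ and $c$, the determinant of $K(a,c,e)$ tends to infinity with $|e|$.
\end{enumerate}
In particular Conjecture~\ref{conj:nakamura} has infinitely many counterexamples.
\end{thm}

\begin{proof}
Proposition~\ref{prop:family} gives (1), and Proposition~\ref{prop:homology} gives (2) and (3). A knot of the form in Conjecture~\ref{conj:nakamura} is untied by replacing its third tangle with the $0$--tangle, so no knot in (2) has that form.
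\end{proof}

Thus the conjecture cannot be repaired by enlarging the class of Type I tangles. Nakamura's two knots are $10_{141}=K(3,3,-1)$, treated in Example~\ref{ex:10141}, and $12n_{571}=K(3,3,3)$.

\subsection{Composite knots}

Baader and Lewark raise the question of whether $u^\Delta(K)=1$ forces $K$ to be prime \cite{BL}. We do not settle this. We do show that a counterexample would have to be entangled with the connected sum at each of the three crossings of the move.

\begin{thm}\label{thm:sites}
Suppose a $\Delta$--move unties a composite knot $K$. Then every decomposing sphere for $K$ meets the crossing arc of each of the three crossings of the move.
\end{thm}

So a composite knot is never untied by moving a strand across a crossing that belongs to one summand, however that strand may wander through the knot on its way there. This is more than Scharlemann's theorem provides, since the crossing might be an unknotting crossing for its summand. As in Zhang's proof of Scharlemann's theorem \cite{zhang}, we work with a reducible Dehn surgery in the branched double cover. Here the surgery is integral, and we rely on Eudave-Mu\~noz's proof of the cabling conjecture for strongly invertible knots \cite{EM}.

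\subsection{Overview}
Section~\ref{sec:defn} fixes conventions and states the surgery theorems we use. Section~\ref{sec:montesinos} describes a $\Delta$--move that involves three tangles at once and determines which Montesinos knots it unties. Section~\ref{sec:sites} proves Theorem~\ref{thm:sites} and closes with two questions.

\section{Basic definitions}\label{sec:defn}

\subsection{$\Delta$--moves and crossing arcs}
A {\em $\Delta$--move} exchanges the $3$--braids $\sigma_1\sigma_2^{-1}\sigma_1$ and $\sigma_2\sigma_1^{-1}\sigma_2$, or their mirror images, within a link diagram. Equivalently, three strands $s_1,s_2,s_3$ bound a triangle, with $s_1$ over $s_2$, $s_2$ over $s_3$, and $s_3$ over $s_1$. Any one of them is then moved across the crossing of the other two, retaining these relations. The move preserves the number of components and the linking numbers.

The {\em crossing arc} of a crossing is the vertical segment joining its two strands. A {\em decomposing sphere} for a knot meets it transversally in two points and exhibits it as a sum of two non-trivial knots.

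\subsection{Tangles and Montesinos links}
We follow Conway's conventions for two-string tangles \cite{conway}. The horizontal sum is $A+B$, and the numerator and denominator closures are $N(A)$ and $D(A)$. Rational tangles are named by their fractions, with integers being horizontal twists. Write $A[k]$ for $A$ with $k$ vertical half-twists added, so that
\[ \frac{\beta}{\alpha}[k]=\frac{\beta}{\alpha+k\beta}. \]
For a rational tangle it is immaterial whether the twists are added above or below. The {\em meridian} of a rational tangle is the boundary of a disk separating its strands. The meridian of the $\infty$--tangle is parallel to the boundary of the disk along which horizontal sums are formed.

The Montesinos link $M(x_1,x_2,x_3)$, with $x_i=\beta_i/\alpha_i$, is $N(x_1+x_2+x_3)$. Its determinant is
\begin{equation}\label{eq:det}
|\beta_1\alpha_2\alpha_3+\alpha_1\beta_2\alpha_3+\alpha_1\alpha_2\beta_3|.
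\end{equation}
If $\alpha_1=0$, the link is $D(x_2)\# D(x_3)$. If $|\alpha_1|=1$, it has bridge number at most two, and so it is the unknot exactly when its determinant is $1$. If every $|\alpha_i|\geq2$, it has {\em length three}. Its branched double cover is then Seifert fibered over $S^2$ with three exceptional fibers, so the link is non-trivial. By the classification of such manifolds, the link determines the sum of the $x_i$ and their unordered residues modulo $1$.

\subsection{Branched double covers and Dehn surgery}\label{sec:surgery}
Let $\Sigma(L)$ denote the branched double cover of a link or tangle $L$, and let $\kappa(r)$ denote $r$--surgery on a knot $\kappa \subset S^3$. A two-string tangle is rational exactly when its branched double cover is a solid torus \cite{lickorish}. The meridian of the tangle lifts to the meridian of this solid torus, and we name slopes in the cover by the corresponding fractions.

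Suppose $L$ is obtained from the unknot by replacing one rational tangle with another. By the Montesinos trick \cite{montesinos}, $\Sigma(L)$ is a surgery on a strongly invertible knot in $S^3$. In particular $H_1(\Sigma(L))$ is cyclic. If the replacement is a band move, the surgery is integral.

We use the following theorems. In a $(p,q)$--cable, $p\geq2$ is the winding number, and the companion may be trivial.

\begin{itemize}
\item[(S1)] If a surgery on a non-trivial strongly invertible knot is reducible, then the knot is a $(p,q)$--cable of some knot $\kappa_0$ and the slope is $pq$ \cite{EM}.
\item[(S2)] On the $(p,q)$--cable of $\kappa_0$, surgery with slope $pq$ gives $L(p,q)\#\kappa_0(q/p)$. Surgery with slope $m/l$ gives $\kappa_0(m/(lp^2))$ when $|m-lpq|=1$ \cite{gordon}.
\item[(S3)] A non-integral surgery on a knot is irreducible \cite{GLreducible}.
\item[(S4)] A non-integral surgery on a hyperbolic knot contains no Klein bottle \cite{GLtori}.
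\item[(S5)] Let $X$ be the piece of the JSJ decomposition of a satellite knot exterior that contains the boundary. Then $X$ is a cable space, a composing space, or the exterior of a hyperbolic link whose other components form an unlink \cite{budney}. In the last case, filling $X$ along a slope with denominator at least $3$ gives a hyperbolic manifold \cite[Section~2]{lackenby}.
\end{itemize}

The Seifert fibered JSJ pieces of a knot exterior are torus knot exteriors, cable spaces and composing spaces. All of them have planar base. If one contains the boundary of the exterior, its fiber there is integral or meridional. Finally, an orientable Seifert fibered manifold with non-empty boundary has a unique fibration up to isotopy, unless it is a solid torus, $T^2\times I$, or the twisted $I$--bundle over the Klein bottle \cite[Chapter~VI]{jaco}. The twisted $I$--bundle has two. One is over the disk with two exceptional fibers of order $2$. The other is over the M\"obius band with no exceptional fibers, and its fiber is the boundary slope that is torsion in homology.

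\section{$\Delta$--moves between Montesinos knots}\label{sec:montesinos}

\subsection{The exchange}
It is well known that a $\Delta$--move passes one clasp by another along a strand. Applied to the clasp in the tangle $2/c$, this carries a full twist from one neighboring tangle to the other.

\begin{lemma}\label{lem:exchange}
For any rational tangles $A$ and $B$ and any odd integer $c$, the links
\[ M(A,\,2/c,\,B[2]) \qquad\mbox{and}\qquad M(A[2],\,2/c,\,B) \]
are related by one $\Delta$--move.
\end{lemma}

\begin{proof}
A single $\Delta$--move gives
\[ \sigma_1^2\sigma_2^{-2}=\sigma_1(\sigma_1\sigma_2^{-1}\sigma_1)\sigma_1^{-1}\sigma_2^{-1}\ \longmapsto\ \sigma_1(\sigma_2\sigma_1^{-1}\sigma_2)\sigma_1^{-1}\sigma_2^{-1}. \]
Using $\sigma_1\sigma_2\sigma_1^{-1}=\sigma_2^{-1}\sigma_1\sigma_2$ and $\sigma_2\sigma_1^{-1}\sigma_2^{-1}=\sigma_1^{-1}\sigma_2^{-1}\sigma_1$, the right side equals
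\[ \sigma_2^{-1}(\sigma_1\sigma_2\sigma_1^{-1})\sigma_2^{-1}\sigma_1=\sigma_2^{-2}\sigma_1^2. \]
So it suffices to find diagrams of the two links that differ by exchanging $\sigma_2^{-2}\sigma_1^2$ and $\sigma_1^2\sigma_2^{-2}$, or their mirrors.

We use signed Tait graphs. Shade a tangle diagram so that its left and right regions are black, and regard these as the two terminals of its graph. Let the tangle $1$ be a positive edge. Horizontal sum is then series connection, a vertical half-twist adds an edge between the terminals, and the numerator closure identifies the terminals. Hence the graph $G$ of $M(A,2/c,B)$ is a cycle of three networks: $A$ from $v_0$ to $v_1$, then $2/c$ from $v_1$ to $v_2$, then $B$ from $v_2$ to $v_0$.

Write $c=2k+1$, so that $2/c=2[k]$, and place these $k$ half-twists at the top of the tangle. The bottom of the middle network is then a path $P$ of two positive edges from $v_1$ to $v_2$. Both $P$ and $v_0$ lie on the face $F$ of $G$ beneath the three tangles. Adding two positive edges from $v_0$ to $v_2$ in $F$ gives a graph for $M(A,2/c,B[2])$. Adding them from $v_0$ to $v_1$ instead gives a graph for $M(A[2],2/c,B)$.

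A path together with spokes to one further vertex is the Tait graph of a $3$--braid. Up to an overall mirroring, one reads the braid along the path, writing $\sigma_1$ for each positive spoke and $\sigma_2^{-1}$ for each positive edge of the path. Thus $P$ and the two new edges give $\sigma_2^{-2}\sigma_1^2$ in the first diagram and $\sigma_1^2\sigma_2^{-2}$ in the second. The diagrams agree elsewhere.
\end{proof}

We call the passage from the first link of Lemma~\ref{lem:exchange} to the second an {\em exchange}.

\subsection{The knots untied by an exchange}

\begin{prop}\label{prop:family}
Each $K(a,c,e)$ is a knot and is untied by an exchange. Conversely, if a Montesinos knot of length three is untied by an exchange, then it or its mirror is some $K(a,c,e)$.
\end{prop}

\begin{proof}
Put $r=e-ns$. Since $ce+2s=1$, we have $\gcd(r,s)=\gcd(e,s)=1$. Moreover $a+2n=1$ and $s+2r=as+2e$. Therefore
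\[ K(a,c,e)=M\Big(\frac na,\ \frac2c,\ \frac rs[2]\Big), \]
and an exchange takes it to $M(n,2/c,r/s)$. This link has bridge number at most two. By \eqref{eq:det} its determinant is
\[ |c(ns+r)+2s|=|ce+2s|=1, \]
so it is the unknot. It follows that $K(a,c,e)$ has one component.

Conversely, suppose $K=M(A,2/c,B[2])$ has length three and $M(A[2],2/c,B)$ is the unknot. Neither $A[2]$ nor $B$ is $\infty$, since $D(2/c)$ is a non-trivial knot. They cannot both have denominator at least $2$, so one is an integer. Mirroring and reversing the order of the tangles gives $M(-B[2],-2/c,-A)$, which an exchange takes to $M(-B,-2/c,-A[2])$. So we may assume $A[2]$ is an integer $n$, and then $A=n/a$ with $a=1-2n$. Write $B=r/s$. The determinant condition is $c(ns+r)+2s=\pm1$, and after replacing $(r,s)$ by $(-r,-s)$ if necessary the sign is positive. Then $e=ns+r$ is odd and $K=K(a,c,e)$.
\end{proof}

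\begin{prop}\label{prop:homology}
The determinant of $K(a,c,e)$ is $|a^2+e(4a+c-a^2c)|$, and $4a+c-a^2c\neq0$. If $d=\gcd(a,c,e)>1$, then $K=K(a,c,e)$ has length three and
\[ H_1(\Sigma(K);\Z/d)\cong\Z/d\oplus\Z/d. \]
In that case $u^\Delta(K)=1$, and no rational tangle replacement unties $K$.
\end{prop}

\begin{proof}
Let $r=e-ns$ and $b=as+2e$, so the third tangle is $r/b$. Then
\[ nb+ar=e \qquad\mbox{and}\qquad 2b=a+e(4-ac). \]
By \eqref{eq:det} the determinant is $|ce+2ab|$, which is the stated expression. Since $|a|,|c|\geq3$, we have $|c|(a^2-1)>4|a|$, so the coefficient of $e$ is non-zero.

We also have $|4-ac|\geq 3|a|-4>|a|$, so $b\neq0$. Now assume $d>1$. Then $d$ divides all three denominators $a$, $c$, $b$, and so $K$ has length three. In particular $K$ is non-trivial, and $u^\Delta(K)=1$ by Proposition~\ref{prop:family}.

The first homology of $\Sigma(M(\beta_1/\alpha_1,\beta_2/\alpha_2,\beta_3/\alpha_3))$ has generators $y_1,y_2,y_3,h$ and relations
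\[ \alpha_iy_i+\beta_ih=0 \quad (i=1,2,3), \qquad y_1+y_2+y_3=0. \]
Modulo $d$, each $\alpha_i$ vanishes and each $\beta_i$ is a unit. The relations become $h=0$ and $y_1+y_2+y_3=0$, which leaves $\Z/d\oplus\Z/d$. Hence $H_1(\Sigma(K))$ is not cyclic, and the Montesinos trick gives the last assertion.
\end{proof}

\begin{example}\label{ex:10141}
The condition $\gcd(a,c,e)>1$ is not necessary for a counterexample. Suppose $10_{141}=K(3,3,-1)=M(-1/3,2/3,1/4)$ were $M(x_1,x_2,x_3)$ as in Conjecture~\ref{conj:nakamura}. The residues of the $x_i$ are $2/3,2/3,1/4$ in some order, and their sum is $7/12$. The first two denominators are coprime, so they are $3$ and $4$. Thus $x_1+x_2=\pm1/12$ and $x_1+x_2\equiv 11/12$ modulo $1$. This forces $x_1+x_2=-1/12$ and $x_3=2/3$. For the mirror we get $x_3=-2/3$.

Now $N(\pm2/3)$ is a Hopf link while $N(0)$ is the unlink. Since $\Delta$--moves preserve linking numbers, $\pm 2/3$ is not of Type I. So $10_{141}$ is a counterexample, as Nakamura suspected.
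\end{example}

\section{Sites of $\Delta$--moves on composite knots}\label{sec:sites}

A $\Delta$--move can destroy a connected sum decomposition and still produce a very simple knot.

\begin{example}\label{ex:composite}
An exchange takes the $2$--bridge knot $M(-1/2,2/c,m)$, for $m\in\Z$, to
\[ M\Big(\infty,\ \frac2c,\ \frac{m}{1-2m}\Big)=D\Big(\frac2c\Big)\ \#\ D\Big(\frac{m}{1-2m}\Big). \]
The summands have determinants $|c|$ and $|2m-1|$, while the $2$--bridge knot has determinant $|c(2m-1)+4|$. It is the unknot only when $c(2m-1)$ is $-3$ or $-5$, and then one summand is trivial.
\end{example}

To prove Theorem~\ref{thm:sites} we first trade the $\Delta$--move for a band move on a link with one more component. Let $O$ be the {\em ring tangle}: the $0$--tangle together with a small circle that encircles both of its strands.

\begin{lemma}\label{lem:band}
Suppose a $\Delta$--move takes a knot $K$ to $K'$, and let $\alpha$ be the crossing arc of one of its crossings. Let $J$ be the result of changing that crossing in $K$.
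\begin{enumerate}
\item $K'$ is obtained from $J$ by a crossing change.
\item There are coordinates on a small ball about $\alpha$ in which $J$ meets the ball in the tangle $\infty$ and $K$ meets it in a tangle $k/2$, with $k$ odd. Let $L$ be the link obtained from $K$ by replacing $k/2$ with $k/2+O$. Then $K'$ is obtained from $L$ by a band move.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the strands so that $s_1$ crosses over $s_2$ at $\alpha$, and view the move as carrying $s_3$ across this crossing. In $J$ the strand $s_2$ lies over $s_3$, and both lie over $s_1$. So $s_3$ can be carried across the crossing by a third Reidemeister move. Changing the crossing back then gives $K'$, which proves (1).

Draw a small circle $C$ about the crossing, passing twice over $s_1$ and twice under $s_2$. Join $C$ to $s_3$ by a flat band within the triangle. After two second Reidemeister moves, $s_3$ runs along the far side of the crossing, over $s_1$ and under $s_2$. So this band move takes $K\cup C$ to $K'$.

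In $J$ the circle $C$ bounds a disk lying between $s_2$ and $s_1$. Hence $C$ is parallel to the meridian of the tangle in which $J$ meets the ball. Choose coordinates making this tangle $\infty$. The two tangles of a crossing change have distance $2$, so $K$ meets the ball in some $k/2$. Sliding $C$ to the right, off the tangle $k/2$ and onto the two strands leaving it, shows that $K\cup C$ meets the ball in $k/2+O$.
\end{proof}

The proof of Theorem~\ref{thm:sites} also uses Lemmas~\ref{lem:cover} and \ref{lem:notsurgery}, which are proven in Section~\ref{sec:ring}.

\begin{proof}[Proof of Theorem~\ref{thm:sites}]
Suppose a decomposing sphere $S$ is disjoint from the crossing arc $\alpha$ of one of the three crossings. Write $K=K_0\#K_1$, where both summands are non-trivial and $\alpha$ lies on the side of $K_1$. Apply Lemma~\ref{lem:band} with a ball about $\alpha$ that misses $S$. Then
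\[ J=K_0\#J_1 \qquad\mbox{and}\qquad L=K_0\#L_1, \]
where for a two-string tangle $T$ we have
\[ K_1=N(T+k/2), \qquad J_1=N(T+\infty)=D(T), \qquad L_1=N(T+k/2+O). \]
The knot $J$ is non-trivial and is untied by one crossing change. It is therefore prime \cite{scharlemann}, and so $J_1$ is the unknot. Thus Lemmas~\ref{lem:cover} and \ref{lem:notsurgery} apply to $Z=\Sigma(L_1)$. In particular $|H_1(Z)|=8$ and $Z$ is not a lens space.

Since a band move takes $L$ to the unknot, $\Sigma(L)=\Sigma(K_0)\#Z$ is a surgery on a strongly invertible knot $\kappa$. We have $\Sigma(K_0)\neq S^3$ by \cite{waldhausen}, so $\Sigma(L)$ is not prime and $\kappa$ is non-trivial. By (S1) and (S2),
\[ \Sigma(K_0)\ \#\ Z\ \cong\ L(p,q)\ \#\ \kappa_0(q/p) \]
for some knot $\kappa_0$ and coprime integers $p\geq2$ and $q$. By (S3), $\kappa_0(q/p)$ is irreducible. As $Z$ is not a lens space, uniqueness of prime decompositions gives $Z\cong\kappa_0(q/p)$. Hence $q=\pm8$, so $p$ is odd and $p\geq3$. This contradicts Lemma~\ref{lem:notsurgery}.
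\end{proof}

\subsection{The branched double cover of $L_1$}\label{sec:ring}

Throughout this subsection $T$ is a two-string tangle with $D(T)$ the unknot, $k$ is odd, $N(T+k/2)$ is a non-trivial knot, and $Z=\Sigma(N(T+k/2+O))$.

\begin{lemma}\label{lem:cover}
The manifold $Z$ contains a Klein bottle, and $|H_1(Z)|=8$. Moreover one of the following holds.
\begin{itemize}
\item[(i)] $Z$ is Seifert fibered over $S^2$ with exceptional fibers of orders $2,2,c$ for some $c\geq3$. In particular $\pi_1(Z)$ is finite and non-abelian.
\item[(ii)] $Z$ is irreducible and toroidal, and its JSJ decomposition has a Seifert fibered piece that admits no fibration over an orientable base.
\end{itemize}
\end{lemma}

\begin{proof}
The disk separating the two strands of $O$ meets the ring twice and splits $O$ as a vertical sum of the tangles $2$ and $-2$. So $\Sigma(O)$ is Seifert fibered over the disk with two exceptional fibers of order $2$ and with fiber slope $0$. It is the twisted $I$--bundle over the Klein bottle, and hence $Z$ contains a Klein bottle. Since $D(O)$ is a split link, the slope $\infty$ is torsion in the homology of $\Sigma(O)$. Thus $\infty$ is the fiber of the fibration of $\Sigma(O)$ over the M\"obius band.

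The link $N(O)$ is a connected sum of two Hopf links, so it has determinant $4$, while $D(O)$ has determinant $0$. The link $D(T+k/2)=D(T)\#D(k/2)$ has determinant $2$. Conway's formula \cite{conway} for the determinant of the numerator of a sum now gives $|H_1(Z)|=2\cdot4=8$.

Let $E=\Sigma(T)$. Since $D(T)$ is the unknot, $E$ is the exterior of a knot in $S^3$.

Suppose $E$ is a solid torus. Then $T$ is rational, and it is an integer tangle because $D(T)$ is the unknot. So $T+k/2=\pm c/2$ for an odd $c>0$, and $c\geq3$ since its numerator closure is non-trivial. Now $Z$ is a Dehn filling of $\Sigma(O)$ along a slope at distance $c$ from the slope $0$. This gives (i).

Suppose instead that $\partial E$ is incompressible. Let $W=\Sigma(k/2+O)$. This is the union of a solid torus and $\Sigma(O)$ along an annulus of slope $\infty$, and the annulus winds twice around the solid torus. So $W$ is Seifert fibered over the M\"obius band with one exceptional fiber, of order $2$. Hence $Z=E\cup W$ is irreducible and toroidal.

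The JSJ piece of $Z$ containing $W$ is either $W$ itself or, if the fibers match along $\partial E$, the union of $W$ with the adjacent piece of $E$. Either way it has non-empty boundary and fibers over a non-orientable base with negative orbifold Euler characteristic. That fibration is unique, which gives (ii).
\end{proof}

The last step follows the description of JSJ decompositions of surgeries with denominator at least $3$ given by Lackenby \cite{lackenby} and Sorya \cite{sorya}.

\begin{lemma}\label{lem:notsurgery}
The manifold $Z$ is not homeomorphic to $\kappa_0(\pm8/p)$ for any knot $\kappa_0$ in $S^3$ and any odd $p\geq3$.
\end{lemma}

\begin{proof}
Suppose otherwise. Choose $\kappa_0$ and $p$ so that the exterior of $\kappa_0$ has as few JSJ pieces as possible, and write the slope as $q/p$ with $q=\pm8$.

The knot $\kappa_0$ is non-trivial since $Z$ is not a lens space. It is not hyperbolic, by (S4) and Lemma~\ref{lem:cover}.

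Suppose $\kappa_0$ is the $(u,v)$--torus knot. Then $Z$ is Seifert fibered over $S^2$ with exceptional fibers of orders $|u|$, $|v|$ and $|uvp-q|\geq 10$ \cite{moser}. Since $\frac12+\frac13+\frac1{10}<1$, the group $\pi_1(Z)$ is infinite, which rules out (i). A Seifert fibered space over $S^2$ with three exceptional fibers and finite first homology contains no incompressible torus, which rules out (ii).

So $\kappa_0$ is a satellite knot. Let $X$ be the piece of its exterior described in (S5), and let $X'$ be the filling of $X$ along $q/p$. There are three cases.
\begin{itemize}
\item If $X$ is hyperbolic, then so is $X'$, by (S5).
\item If $X$ is a composing space, its fiber is the meridian. The fibration extends over $X'$ with one exceptional fiber of order $p$, and $X'$ has at least two boundary tori.
\item If $X$ is a cable space, then $\kappa_0$ is a $(u,v)$--cable of a knot $\kappa_1$. The integer $|uvp-q|$ is non-zero. If it were $1$, then (S2) would give $Z\cong\kappa_1(q/(pu^2))$ with $u$ odd, contrary to our choice of $\kappa_0$. So the fibration of $X$ extends to one of $X'$ over the disk with two exceptional fibers, of orders $u$ and $|uvp-q|$.
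\end{itemize}
In each case $X'$ is irreducible, has incompressible boundary, and is not $T^2\times I$. The JSJ tori of the exterior of $\kappa_0$ therefore remain incompressible in $Z$, so (ii) holds. These tori cut $Z$ into pieces that are hyperbolic or are Seifert fibered over planar surfaces.

We claim this is the JSJ decomposition of $Z$. It suffices to check that no two adjacent Seifert fibered pieces have fibrations that agree on their common torus. For the fibrations inherited from the exterior of $\kappa_0$, this holds because we began with its JSJ decomposition. The only piece that can have another fibration is $X'$, in the third case, when $u=|uvp-q|=2$. The fiber of that other fibration is the slope that is torsion in $H_1(X')$. In the coordinates of $\kappa_1$ this slope is $q/(pu^2)=\pm2/p$ \cite[Lemma~3.3]{gordon}. It is neither integral nor meridional, so it is not the fiber of the adjacent piece. This proves the claim.

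Thus every Seifert fibered JSJ piece of $Z$ fibers over a planar surface, which contradicts (ii).
\end{proof}

\subsection{Related questions}

Proposition~\ref{prop:family} classifies only the knots untied by an exchange. It suggests the following revision of Conjecture~\ref{conj:nakamura}.

\begin{question}
Let $K$ be a Montesinos knot of length at least three with $u^\Delta(K)=1$. Up to mirroring, must $K$ either have the form in Conjecture~\ref{conj:nakamura} or be one of the knots $K(a,c,e)$?
\end{question}

Our results leave open Nakamura's corresponding conjecture for $2$--bridge knots \cite{nakamura2bridge}.

The proof of Theorem~\ref{thm:sites} needs the crossing arc to miss a decomposing sphere so that $\Sigma(L)$ is reducible. The first case of the Baader--Lewark question that it does not reach is the following.

\begin{question}
Can a $\Delta$--move untie a composite knot if one of its crossing arcs meets a decomposing sphere in a single point?
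\end{question}

\end{document}
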